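\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Mat}{\mathrm M}
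\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\olE}{\overline E}
\newcommand{\olF}{\overline F}
\newcommand{\mua}{\hat\mu}
\newcommand{\ndeg}{\widehat{\deg}_{\mathrm n}}
\newcommand{\degone}{\widehat{\deg}{}_{\mathrm n}^{(1)}}
\newcommand{\tp}{\mathsf T}

\title[Twisted tensor powers in Arakelov geometry]
{Concerning the semistability of\\ twisted tensor powers in Arakelov geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tensor products of semistable hermitian vector bundles are now known to be
semistable. We show that the theorems of Bogomolov and of Ramanan and
Ramanathan, which extend the corresponding fact on curves to all
representations, fail over $\Spec\Z$. For every stable Euclidean lattice
$\olE$ of covolume one outside a countable set, there is a representation of
$\GL_n$, isometric at every place to a sum of copies of a tensor power of the
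standard one, which takes $\olE$ to an unstable lattice.

We also determine the lattices which remain semistable in every unimodular
representation. Among lattices of covolume one whose scalar product is rational
up to a factor, they are exactly the successive extensions of unimodular
lattices. Finally, we show that the error term in the inequality of Bost and
Chen for $\varepsilon$-tensor products cannot be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $C$ be a smooth projective curve over an algebraically closed field of
characteristic zero. If $M$ is a vector bundle on $C$ endowed with a linear
action of $\GL_n$, any vector bundle $E$ of rank $n$ gives rise, through its
frame bundle, to an associated vector bundle $M(E)$. This article is about the
arithmetic counterpart of the following statement.

\begin{theo}\label{Thm:geom}
If $M$ and $E$ are semistable of degree zero, then so is $M(E)$.
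\end{theo}

Indeed $M$ splits as a sum $\bigoplus_\lambda S_\lambda\otimes F_\lambda$, where
the $S_\lambda$ are irreducible representations and the $F_\lambda$ are
semistable bundles of degree zero. The assertion then follows from the theorem
of Ramanan and Ramanathan on extension of the structure group \cite{RR}. It may
also be deduced from the unitary connections of Narasimhan and Seshadri
\cite{NS}, or from the equivalence, due to Bogomolov \cite{Bog}, between slope
semistability and tensorial semistability. On a curve, Theorem \ref{Thm:geom}
and the semistability of tensor products are immediate consequences of one
another.

\subsection{}
A hermitian vector bundle over $\Spec\Z$ is a Euclidean lattice. Its degree is
the opposite of the logarithm of its covolume, and its slope $\mua$ is the
degree divided by the rank. Its maximal slope $\mua_{\max}$ is the largest slope
of a non-zero sublattice. Following Stuhler \cite{St} and Grayson \cite{Gr}, the
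lattice is \emph{semistable} if $\mua_{\max}=\mua$, and \emph{stable} if moreover
this maximum is reached only in full rank. A semistable lattice of covolume one
admits a flag of saturated sublattices whose subquotients are stable of
covolume one. We refer to these as its \emph{stable factors}.

A lattice is \emph{integral} if its scalar product takes integer values, and
\emph{unimodular} if it is integral of covolume one. Gram determinants being
positive integers, an integral lattice satisfies $\mua_{\max}\leqslant0$, and a
unimodular lattice is semistable.

In 1997 Bost asked whether semistability is preserved by tensor products. After
partial results by several authors (see \cite{Ch,An,GR,BC} and the references
there), Chen and Yuan have given a complete answer.

\begin{theo}[\cite{CY}]\label{Thm:CY}
For non-zero hermitian vector bundles $\olE$ and $\olF$ over the ring of integers
of a number field, one has
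$\mua_{\max}(\olE\otimes\olF)=\mua_{\max}(\olE)+\mua_{\max}(\olF)$.
\end{theo}

\subsection{}\label{Subsec:rep}
Since representations of $\GL_n$ over $\Z$ are not completely reducible, Theorem
\ref{Thm:CY} does not settle the arithmetic form of Theorem \ref{Thm:geom}. Let
us formulate it.

By a \emph{Euclidean representation} of $\GL_n$, of degree $d$, we mean a
Euclidean lattice $(M,\langle\,,\rangle)$ together with a map $\rho$ from
$n\times n$ matrices to endomorphisms of $M$, whose entries are forms of degree
$d$ with integer coefficients, such that
\[
\rho(1)=1,\qquad \rho(xx')=\rho(x)\rho(x'),\qquad
\langle\rho(x)a,b\rangle=\langle a,\rho(x^\tp)b\rangle .
\]
The last condition makes the unitary group act by isometries on $M_\C$. We call
the representation integral, or unimodular, when the lattice $M$ is. Tensor
powers and exterior powers of $\Z^n$ are unimodular representations.

Write a Euclidean lattice of rank $n$ as $\olE=(\Z^n,g)$, where $g$ is its Gram
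matrix in some basis. The associated lattice is
\[
M(\olE):=\big(M,\langle\rho(g)\,\cdot\,,\cdot\,\rangle\big).
\]
Up to isometry it does not depend on the basis. It equals $M$ when $g=1$. As
$\det\rho(x)$ is a power of $\det x$, it has the same covolume as $M$ whenever
$\det g=1$.

The hypothesis on $M$ in Theorem \ref{Thm:geom} is necessary, as one sees by
taking $E$ trivial. In the arithmetic setting it holds as soon as $M$ is
unimodular. The theorems of Ramanan--Ramanathan and of Bogomolov thus suggest
two questions, in which $\olE$ is a semistable lattice of covolume one.

\begin{prob}\label{Pb:RR}
Is $M(\olE)$ semistable for every unimodular representation $M$?
\end{prob}

\begin{prob}\label{Pb:Bog}
If $M$ is an integral representation, do all non-zero vectors of $M(\olE)$ have
norm at least $1$?
\end{prob}

\subsection{}
Theorem \ref{Thm:CY} answers both questions positively for the representations
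\[
W_{d,m}:=\big((\Z^n)^{\otimes d}\big)^{\oplus m},
\]
and it answers the second one for all their subrepresentations. The answers are
also positive for every $M$ when $\olE$ is unimodular, because $M(\olE)$ is then
integral.

For a general $M$, the lower bounds for heights of semistable points due to
Burnol \cite{Bu}, Bost \cite{Bo}, Zhang \cite{Zh3}, Gasbarri \cite{Ga} and
Maculan \cite{Ma} provide estimates with an error term depending on $M$. The
situation for tensor products was the same until Theorem \ref{Thm:CY}, and the
local arguments of invariant theory do not distinguish $W_{d,m}$ from its twists.
Here we say that a Euclidean representation $M$ is a \emph{twisted form} of
$W_{d,m}$ if $M\otimes\R$ and all the $M\otimes\Z_p$ are isomorphic to the
corresponding completions of $W_{d,m}$, compatibly with the action and the scalar
product. A twisted form is unimodular. It is therefore the first case in which to
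test Problem \ref{Pb:RR}.

\subsection{}
Say that a lattice $\olE=(\Z^n,g)$ of covolume one is \emph{of Kronecker type} if
the entries of $g$ are algebraic integers and every Galois conjugate $g'$ of $g$
satisfies
\[
|a^\tp g'b|\leqslant\|a\|_{\olE}\,\|b\|_{\olE}\qquad(a,b\in\C^n).
\]
Unimodular lattices are of Kronecker type, and there are only countably many
lattices of this type in each rank. By contrast, the stable lattices of rank
$n\geqslant2$ and covolume one form a non-empty open set.

\begin{theoA}
Let $\olE$ be a stable Euclidean lattice of rank $n$ and covolume one which is
not of Kronecker type. There exists $\eta>0$ such that, for infinitely many $d$,
some twisted form $M$ of some $W_{d,m}$ satisfies
\[
\mua(M(\olE))=0\qquad\text{and}\qquad\mua_{\max}(M(\olE))\geqslant\eta d .
\]
More precisely, $M(\olE)$ contains a non-zero vector of norm at most
$e^{-\eta d}$.
\end{theoA}

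Problems \ref{Pb:RR} and \ref{Pb:Bog} thus have negative answers in every rank
$n\geqslant2$. The hexagonal lattice, scaled to covolume one, is already a
counterexample. The linear growth in $d$ is the largest possible, since
$\mua_{\max}(M(\olE))\leqslant\frac d2\log\|g^{-1}\|_{\mathrm{op}}$ for every
integral $M$ of degree $d$. In particular Theorem \ref{Thm:CY} obeys no Hasse
principle: its validity for $W_{d,m}$ is not a consequence of the local structure
of this representation.

What survives of Theorem \ref{Thm:geom} is described by the next result.

\begin{theoB}
For a Euclidean lattice $\olE$ of covolume one, the following conditions are
equivalent.
\begin{enumerate}
\item $M(\olE)$ is semistable for every unimodular representation $M$.
\item For every integral representation $M$, all non-zero vectors of $M(\olE)$
have norm at least $1$.
\item $\olE$ is semistable and its stable factors are of Kronecker type.
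\end{enumerate}
If the Gram matrix of $\olE$ is a real multiple of a rational matrix, these
conditions hold if and only if $\olE$ is a successive extension of unimodular
lattices.
\end{theoB}

One may read this as an arithmetic form of the theorem of Narasimhan and
Seshadri. Unimodular lattices play the part of unitary bundles, but they account
for the tensorially semistable lattices only, and not for all the semistable
ones. In this respect $\Spec\Z$ resembles a curve in positive characteristic,
where one has to pass from semistability to strong semistability \cite{RR}.

Another possible extension of Theorem \ref{Thm:CY} concerns $\varepsilon$-tensor
products, in which the Hilbert--Schmidt norms are replaced by the norms of
multilinear forms. Let $\degone(\olF)$ be the supremum of the normalized degrees
of the lines in $F_{\Qb}$, and let $\varsigma(\olF)$ be the infimum of $\degone$
over the non-zero quotients of $F_{\Qb}$. Bost and Chen \cite[\S3]{BC} proved
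that
\begin{equation}\label{Equ:BC}
\degone(\olE_1\otimes_\varepsilon\dots\otimes_\varepsilon\olE_N)\leqslant
\mua_{\max}(\olE_1)+\mua_{\max}(\olE_2)-\sum_{i=3}^N\varsigma(\olE_i^\vee).
\end{equation}
If $-\varsigma(\olE_i^\vee)$ could be replaced here by $\mua_{\max}(\olE_i)$,
their argument would yield Theorem \ref{Thm:CY}. This is not the case, and
\eqref{Equ:BC} can be asymptotically an equality.

\begin{theoC}
There is a semistable hermitian vector bundle $\olE$ of rank $2$ and degree $0$
over $\Spec\Z[i]$ such that $-\varsigma(\olE^\vee)=\frac14\log2$ and
\[
\degone(\olE^{\otimes_\varepsilon N})=\frac N4\log2-O\big(\sqrt{N\log N}\big).
\]
\end{theoC}

These results leave one natural case undecided. The representations in Theorem A
are reducible, and we have not been able to determine whether exterior powers
preserve semistability (see \cite{GR} for estimates). Nor do we know a stable
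lattice of Kronecker type which is not unimodular.

\subsection{}
A vector $t$ in a Euclidean representation defines the form
$\varphi(x)=\langle\rho(x)t,t\rangle$, which is a positive definite function on
the unitary group, and $\varphi(g)$ is the square of the norm of $t$ in
$M(\olE)$. To prove Theorem A we first construct $\varphi$, with integer
coefficients and with $\varphi(g)$ small, and only afterwards the representation.

The existence of $\varphi$ is a problem of approximation by integral polynomials,
under a positivity constraint on all Fourier coefficients. Approximation is
possible because singular matrices have heights bounded away from zero when
$\olE$ is stable. Here we use the $\varepsilon$-tensor norm and the slope
inequality as in \cite[\S3]{BC}, together with Zhang's theory of arithmetic
ampleness. The obstruction to approximation is a finite set of points of height
zero. Such sets are familiar in one variable from the work of Fekete, Hewitt and
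Zuckerman \cite{HZ,Fer}, and our treatment of this set is modelled on that
theory. The new point is that the obstruction is compatible with positivity
unless the set contains $g$ itself. The passage from $\varphi$ to $M$ is an
equivariant version of a classical argument on genera of quadratic forms
\cite[\S102]{OM}.

Section \ref{Sec:heights} deals with heights of matrices and Section
\ref{Sec:positive} with positive forms. The approximation results are in Section
\ref{Sec:approx}, and $\varphi$ is constructed in Section \ref{Sec:small}.
Theorems A, B and C are proved in Sections \ref{Sec:A}, \ref{Sec:B} and
\ref{Sec:C}. None of the proofs uses Theorem \ref{Thm:CY}.

\section{Heights of matrices}\label{Sec:heights}

In Sections \ref{Sec:heights} to \ref{Sec:A} we fix a stable lattice
$\olE=(\Z^n,g)$ with $n\geqslant2$ and $\det g=1$.

Subspaces and quotients of $E_{\Qb}$ carry the induced norms, and $\ndeg$ denotes
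their normalized Arakelov degree. We use the following standard facts, for which
see \cite[\S\S1--2]{BC}. Degrees are invariant under the Galois group.
Semistability is preserved by extension of scalars, so that $\ndeg W\leqslant0$
for every subspace $W$ of $E_{\Qb}$. Finally,
\begin{equation}\label{Equ:super}
\ndeg(W\cap W')+\ndeg(W+W')\geqslant\ndeg W+\ndeg W'.
\end{equation}
For a place $v$ of a number field $K$ we put $n_v=[K_v:\Q_v]/[K:\Q]$.

\subsection{A gap for the degrees of subspaces}

\begin{prop}\label{Pro:gap}
There is $\gamma>0$ such that $\ndeg W\leqslant-\gamma$ for every subspace
$0\neq W\subsetneq E_{\Qb}$.
\end{prop}

\begin{proof}
Suppose not. Let $r<n$ be the least positive rank in which the degrees of
subspaces have supremum $0$. Choose $0<\epsilon<1/(4n^2)$ such that all non-zero
subspaces of rank less than $r$ have degree at most $-2\epsilon$. Let
$\mathcal W$ be the set of subspaces of rank $r$ and degree greater than
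$-\epsilon$.

Let $W\neq W'$ be in $\mathcal W$. By \eqref{Equ:super} one has $W\cap W'=0$. If
$w$ and $w'$ generate their determinants over a number field, then
\begin{equation}\label{Equ:defect}
\ndeg(W+W')-\ndeg W-\ndeg W'=\sum_vn_v\delta_v,\qquad
\delta_v=\log\frac{\|w\|_v\|w'\|_v}{\|w\wedge w'\|_v}\geqslant0,
\end{equation}
and this sum is less than $2\epsilon$. At an archimedean place, with $\pi$ and
$\pi'$ the orthogonal projections onto the two subspaces,
\[
\delta_v=-\tfrac12\log\det(1-\pi\pi'\pi)\geqslant\tfrac12\tr(\pi\pi').
\]
The average of $\tr(\pi\pi')$ over the complex embeddings is thus less than
$4\epsilon$.

Suppose that $\mathcal W$ has $n+1$ distinct elements. At each embedding their
projections satisfy $\tr\big((\sum\pi_i)^2\big)\geqslant(n+1)^2r^2/n$. Averaging
and dividing by $n+1$, we find $r+4\epsilon n\geqslant(n+1)r^2/n\geqslant r+1/n$,
against the choice of $\epsilon$. Hence $\mathcal W$ is finite, and it contains a
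subspace $W$ of degree $0$.

Let $K$ be a Galois number field over which $W$ is defined. As $\olE$ is stable,
$W$ is not defined over $\Q$. By Minkowski's theorem the inertia groups generate
$\mathrm{Gal}(K/\Q)$. So $W':=\sigma W\neq W$ for some $\sigma$ in the inertia
group of some prime $\mathfrak p$. Both subspaces have degree $0$, so every
$\delta_v$ in \eqref{Equ:defect} vanishes. But they have the same reduction
modulo $\mathfrak p$, so $\delta_{\mathfrak p}>0$. This is a contradiction.
\end{proof}

\subsection{The operator height}
For $x\in\Mat_n(\C)$ we set
\[
y=y(x):=g^{-1/2}xg^{-1/2},\qquad\|x\|:=\|y\|_{\mathrm{op}} .
\]
Thus $\|x\|$ is the norm of the bilinear form $(a,b)\mapsto a^\tp xb$ on
$\olE_\C$. It is invariant under transposition and complex conjugation. At a
finite place $v$, let $\|x\|_v$ be the largest absolute value of an entry of $x$.
These norms define a height
\[
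h(x)=\sum_vn_v\log\|x\|_v
\]
on the projective space $\PP$ of lines in $\Mat_n$. We write $D=\det$, and we let
$Y\subset\PP_\Z$ be the hypersurface $D=0$.

\begin{lemm}\label{Lem:heights}
\begin{enumerate}
\item The height is bounded from below on $Y(\Qb)$ by a positive constant.
\item If $x\in\Mat_n(\Qb)$ has determinant $1$, then $h(x)\geqslant0$. Equality
holds if and only if $x$ has algebraic integer entries and $y(x')$ is unitary for
every conjugate $x'$ of $x$.
\end{enumerate}
In particular, $[g]$ is an algebraic point of height zero if and only if $\olE$
is of Kronecker type.
\end{lemm}

\begin{proof}
Let $x$ have rank $r$ with $0<r<n$, and let $W$, $W'$ be its right and left
kernels. It induces an isomorphism $E_{\Qb}/W\to(E_{\Qb}/W')^\vee$ whose norm at
$v$ is at most $\|x\|_v$. Taking determinants and using Proposition
\ref{Pro:gap}, we get $r\,h(x)\geqslant-\ndeg W-\ndeg W'\geqslant2\gamma$.

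If $\det x=1$, then $\|x\|_v\geqslant1$ at every place. Equality means that $x$
is integral at $v$ if $v$ is finite, and that $y(x)$ is unitary if $v$ is
infinite. For the last assertion, note that $\det g=1$, so $g$ is algebraic as
soon as $[g]$ is.
\end{proof}

We shall need the arithmetic Nakai--Moishezon criterion in the following form.

\begin{theo}[Zhang, Moriwaki]\label{Thm:NM}
Let $V\subset\PP_\Z$ be an integral closed subscheme, flat over $\Z$, such that
$h$ is bounded from below on $V(\Qb)$ by a positive constant. There is
$\delta>0$ such that, for all large $l$, the $\Z$-module $H^0(V,\cO(l))$ has a
basis of sections $s$ satisfying $|s(x)|\leqslant e^{-\delta l}\|x\|^l$ on
$V(\C)$.
\end{theo}

Indeed the metric on $\cO(1)$ attached to $\|\cdot\|$ is continuous and
semipositive. Multiply it by $e^\delta$, with $\delta$ smaller than the given
lower bound. By Zhang's inequality on successive minima
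(\cite[Theorem 5.2]{Zh1}, \cite[Theorem 1.10]{Zh2}), all horizontal subvarieties
of $V$ still have positive height. The criterion of \cite[\S4]{Zh1}, proved for
singular varieties and continuous metrics in \cite[\S4]{Mo}, then provides bases
of sections of norm less than $1$.

\section{Positive forms}\label{Sec:positive}

\subsection{Fourier coefficients}
Let $A_l$ be the module of forms of degree $l$ in the entries of $x$, with
integer coefficients. We call its elements \emph{integral forms}. Its rank $P(l)$
is a non-decreasing polynomial function of $l$. For $f\in A_{l,\C}$ we put
\[
|f|=\sup_{\|x\|\leqslant1}|f(x)|,\qquad f^\tp(x)=f(x^\tp).
\]
This norm is submultiplicative, $|D|=1$ and $|f^\tp|=|f|$.

For a partition $\lambda$ with at most $n$ parts, let $(S_\lambda,\rho_\lambda)$
be the corresponding irreducible polynomial representation of $\GL_n$, and let
$d_\lambda$ be its dimension. It is defined over $\Q$ and absolutely irreducible.
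It carries a scalar product, unique up to a factor, for which
$\rho_\lambda(x^\tp)$ is the adjoint of $\rho_\lambda(x)$. Each
$f\in A_{l,\R}$ has a unique expansion
\[
f(x)=\sum_{|\lambda|=l}\tr\big(\rho_\lambda(y)B_\lambda(f)\big),\qquad
B_\lambda(f)\in\End(S_{\lambda,\R}),
\]
so that $P(l)=\sum d_\lambda^2$. The terms with $\lambda_n>0$ are divisible by
$D$. We denote by $f^\natural$ the sum of the other terms.

\begin{lemm}\label{Lem:fourier}
Let $f\in A_{l,\R}$, and let $|f|_Y$ be the supremum of $|f(x)|$ over the
singular matrices with $\|x\|\leqslant1$. Then
\[
\|B_\lambda(f)\|_{\mathrm{op}}\leqslant P(l)|f|\qquad\text{and}\qquad
|f^\natural|\leqslant P(l)|f|_Y .
\]
\end{lemm}

\begin{proof}
Let $\pi$ be an orthogonal projection of $\R^n$. Take $y=k\pi k'$, with $k$ and
$k'$ independent and uniformly distributed in $\mathrm U(n)$. By Schur's
orthogonality relations, the mean of $|f(x)|^2$ is
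\[
\sum_\lambda d_\lambda^{-2}\,\tr\rho_\lambda(\pi)\,
\|B_\lambda(f)\|_{\mathrm{HS}}^2 .
\]
The case $\pi=1$ gives the first inequality. If $\pi$ has rank $n-1$ and
$\lambda_n=0$, then $\rho_\lambda(\pi)$ is a non-zero orthogonal projection.
Hence $\|B_\lambda(f)\|_{\mathrm{HS}}\leqslant d_\lambda|f|_Y$ for these
$\lambda$, and $|f^\natural|\leqslant\sum d_\lambda^{3/2}|f|_Y$.
\end{proof}

\subsection{The order relation}
A real form $f$ is \emph{symmetric} if $f^\tp=f$, that is, if all the
$B_\lambda(f)$ are self-adjoint. We say that it is \emph{positive}, and write
$f\succeq0$, if they are moreover positive semidefinite. Equivalently,
$f(x)=\langle\rho(y)t,t\rangle$ for a vector $t$ in some real polynomial
representation $\rho$ compatible with transposition. Sums of positive forms of
the same degree and products of positive forms are therefore positive. The form
$D$ is positive, and $f\succeq0$ implies $f(g)\geqslant0$.

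For symmetric forms of the same degree, $f\succeq f'$ means $f-f'\succeq0$. This
relation is preserved under multiplication by a positive form. We set
\[
\Xi_l(x)=\sum_{|\lambda|=l}\tr\rho_\lambda(y),
\]
the form all of whose Fourier coefficients are identity matrices. When $n$
divides the degree of $f$, we denote by $I(f)$ the mean of $f$ for $y\in\SU(n)$.

\begin{lemm}\label{Lem:order}
\begin{enumerate}
\item One has $\Xi_{l+n}\succeq D\,\Xi_l$, $\ \Xi_k\Xi_l\succeq\Xi_{k+l}$ and
$\Xi_l(g)\leqslant P(l)$.
\item If $f\in A_{l,\R}$ is symmetric, then $\pm f\preceq P(l)|f|\,\Xi_l$.
\item If $f\succeq0$ has degree $l$ divisible by $n$, then $I(f)\geqslant0$ and
$f\succeq I(f)D^{l/n}$.
\item If $f\succeq0$ has degree $l$, the form $f^*$ of degree $(n-1)l$ obtained
by substituting the adjugate matrix $\adj y$ for $y$ is positive. It is the
complex conjugate of $f$ for $y\in\SU(n)$.
\end{enumerate}
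\end{lemm}

\begin{proof}
Multiplication by $D$ adds a column to $\lambda$. Every irreducible polynomial
representation of degree $k+l$ occurs in the tensor product of two irreducible
ones of degrees $k$ and $l$. This gives (1). Assertion (2) follows from Lemma
\ref{Lem:fourier}. For (3), $I(f)$ is the Fourier coefficient of $f$ at the
partition $(l/n,\dots,l/n)$. For (4), write $f=\langle\rho(y)t,t\rangle$. Then
$f^*=\langle\rho(\adj y^\tp)t,t\rangle$, and $y\mapsto\rho(\adj y^\tp)$ is a
polynomial representation compatible with transposition. On $\SU(n)$ one has
$\adj y^\tp=\bar y$.
\end{proof}

\section{Approximation by integral forms}\label{Sec:approx}

\subsection{Rounding}
By Lemma \ref{Lem:heights}, Theorem \ref{Thm:NM} applies to $Y$. For large $l$
one has $H^0(Y,\cO(l))=A_l/DA_{l-n}$. Taking Lemma \ref{Lem:fourier} into
account, we obtain constants $C,\delta>0$ with the following property. For every
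$l$ there are forms $s_{l,i}\in A_l$ whose classes are a basis of $A_l/DA_{l-n}$
and which satisfy
\begin{equation}\label{Equ:basis}
\sum_i|s_{l,i}^\natural|\leqslant Ce^{-\delta l}.
\end{equation}
(The polynomial factors are absorbed by decreasing $\delta$, and the small values
of $l$ by increasing $C$. We put $A_l=0$ for $l<0$.)

\begin{lemm}\label{Lem:round}
Every $f\in A_{l,\R}$ can be written as $f=b+r+Df'$, with $b\in A_l$,
$|r|\leqslant Ce^{-\delta l}$ and $f'\in A_{l-n,\R}$.
\end{lemm}

\begin{proof}
Write $f\equiv\sum c_is_{l,i}$ modulo $D$. Take
$b=\sum\lfloor c_i\rfloor s_{l,i}$ and
$r=\sum(c_i-\lfloor c_i\rfloor)s_{l,i}^\natural$.
\end{proof}

Call a form \emph{small} if it is integral, of positive degree, and of norm less
than $1$. Let $Z\subset\PP(\C)$ be the set of common zeros of all small forms.

\begin{lemm}\label{Lem:finite}
The set $Z$ does not meet $Y(\C)$. It is a finite set of algebraic points, stable
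under the Galois group.
\end{lemm}

\begin{proof}
Fix a multiple $l_0$ of $n$ with $\sum_{l>l_0}Ce^{-\delta l}<1/4$. Cover the
compact torus $A_{l_0,\R}/A_{l_0}$ by $N_0$ sets of diameter less than $1/4$.
Let $l\geqslant l_0$ be a multiple of $n$. Iterating Lemma \ref{Lem:round}, we
see that every $f\in A_{l,\R}$ is within $1/4$ of
$A_l+D^{(l-l_0)/n}A_{l_0,\R}$. We apply this to $0,f,2f,\dots,N_0f$ and use the
box principle. It follows that some multiple $Nf$, with
$1\leqslant N\leqslant N_0$, is within $3/4$ of $A_l$.

Now let $l$ be a large multiple of $n$, and write
$s_{l,i}=s_{l,i}^\natural+Da_i$. Choose $1\leqslant N_i\leqslant N_0$ and
$b_i\in A_{l-n}$ with $|N_ia_i-b_i|<3/4$. By \eqref{Equ:basis}, the integral
forms
\[
N_is_{l,i}-Db_i=N_is_{l,i}^\natural+D(N_ia_i-b_i)
\]
are small. They span $A_{l,\R}$ modulo $D$, so they have no common zero on
$Y(\C)$. Thus $Z$ is a projective variety over $\Q$ which misses a hypersurface,
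and it is finite.
\end{proof}

Choose finitely many non-zero small forms $f_1,\dots,f_\nu$ whose set of common
zeros is $Z$. Replacing them by powers and adding their transposes, we may assume
that they have the same degree $q$ and that the family is stable under
transposition. We put
\[
\theta=\max_i|f_i|\in\,]0,1[\,,\qquad\fa=(f_1,\dots,f_\nu)\subset\R[x].
\]
Inside the powers of $\fa$, the rounding errors become exponentially small.

\begin{prop}\label{Pro:round}
Let $m\geqslant1$, and let $f\in\fa^m$ be a form of degree $l\geqslant mq$. There
is an integral form $b\in\fa^m$ such that $f=b+\sum_jD^jr_j$. Here $j$ runs over
the integers with $0\leqslant nj\leqslant l-mq$, and $r_j$ is a real form of
degree $l-nj$ with
\[
|r_j|\leqslant C(m+1)^\nu\,\theta^m\,e^{-\delta(l-nj-mq)} .
\]
\end{prop}

\begin{proof}
Write $f=\sum_{|\alpha|=m}f_1^{\alpha_1}\cdots f_\nu^{\alpha_\nu}a_\alpha$, and
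apply Lemma \ref{Lem:round} repeatedly to each $a_\alpha$. There are at most
$(m+1)^\nu$ indices $\alpha$.
\end{proof}

\subsection{The common zeros of small forms}

\begin{prop}\label{Pro:kernel}
Every point of $Z$ has height zero.
\end{prop}

\begin{proof}
Suppose that $z\in Z$ has positive height, and let $O\subset Z$ be its Galois
orbit. By Proposition \ref{Pro:round}, we may fix $m$ such that every form in
$\fa^m$ is within $1/2$ of an integral form in $\fa^m$. Let
$T=\Proj(\C[x]/\fa^m)$. It is a finite scheme, with one local component $T_w$ for
each $w\in Z$.

Theorem \ref{Thm:NM}, applied to the closure of $O$ in $\PP_\Z$, gives an
integral form $\beta$ of positive degree such that
\[
0<|\beta(w)|<\|w\|^{\deg\beta}\qquad(w\in O).
\]
Choose also an integral form $b_0$ which vanishes on $T_w$ for $w\notin O$ and
does not vanish at $z$. Set $b_N=b_0\beta^N$, and let $l_N$ be its degree.

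For $w\in O$, let $\ell_w$ be a complex linear form with $|\ell_w|=1$ and
$|\ell_w(w)|=\|w\|$. In the Artinian local ring $\cO(T_w)$, the element
$\beta/\ell_w^{\deg\beta}$ has a residue of modulus less than $1$. Hence
$b_N/\ell_w^{l_N}$ tends to $0$ in this ring.

Fix $l_1$ such that $(\C[x]/\fa^m)_l=H^0(T,\cO(l))$ for all $l\geqslant l_1$. We
can find forms $p_{w,N}$ of degree $l_1$, tending to $0$ as $N\to\infty$, which
equal $b_N/\ell_w^{l_N-l_1}$ on $T_w$ and vanish on the other components. The
form $\sum_{w\in O}\ell_w^{l_N-l_1}p_{w,N}$ then agrees with $b_N$ on $T$, and
its norm tends to $0$. Let $a_N$ be obtained from it by taking the real parts of
the coefficients. Then $b_N-a_N\in\fa^m$, and $|a_N|<1/2$ for large $N$.

Let $c\in\fa^m$ be an integral form within $1/2$ of $b_N-a_N$. The form $b_N-c$
is small, and its value at $z$ is $b_N(z)\neq0$. This contradicts the definition
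of $Z$.
\end{proof}

\section{Small positive forms}\label{Sec:small}

From now until the end of Section \ref{Sec:A}, we assume that $\olE$ is not of
Kronecker type. By Proposition \ref{Pro:kernel} and Lemma \ref{Lem:heights}, each
point of $Z$ is then represented by a matrix $w$ for which $y(w)$ is unitary and
\emph{not scalar}.

\subsection{A positive form in the ideal $\fa$}

\begin{prop}\label{Pro:u}
Let $0<\theta_1<1$. There exist $c>0$ and a form $u\in\fa$, of positive degree
$L$ divisible by $n$, such that
\[
u(g)=1,\qquad u\succeq c\,\Xi_L,\qquad I(u^m)\geqslant c\,\theta_1^m
\quad(m\geqslant1).
\]
\end{prop}

\begin{proof}
Let $w\in Z$. Choose orthonormal eigenvectors $a_1,a_2$ of $y(w)$ with distinct
eigenvalues $\omega_1,\omega_2$. The powers of $\omega_1/\omega_2$ either run
through a non-trivial finite group or are dense in the unit circle. So there are
$J\geqslant1$ and numbers $p_j\geqslant0$, with sum $1$, such that
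$\sum_{j=0}^Jp_j\omega_1^j\omega_2^{J-j}=0$. Put
\[
t=\sum_{j=0}^J\sqrt{p_j}\;a_1^{\otimes j}\otimes a_2^{\otimes(J-j)},\qquad
t\otimes\bar t=t_1+it_2,
\]
with $t_1,t_2$ real. Denote the hermitian product by $(\cdot|\cdot)$. The form
$(y^{\otimes J}t|t)\,(y^{\otimes J}\bar t|\bar t)$ has real coefficients, so it
equals $\langle y^{\otimes2J}t_1,t_1\rangle+\langle y^{\otimes2J}t_2,t_2\rangle$.
It is therefore positive. It vanishes at $w$ and takes the value $1$ at $g$.

Multiply these forms together for $w\in Z$, multiply by $D$, and raise the result
to a large power. By the Nullstellensatz we obtain a positive form $v_0\in\fa$
with $v_0(g)=1$.

Since $Z$ is finite and misses $Y$, there is a positive multiple $l_1$ of $n$
such that multiplication by $D$ maps $(\R[x]/\fa)_l$ onto $(\R[x]/\fa)_{l+n}$ for
all $l\geqslant l_1$. Consider
\[
v=v_0\,v_0^*\;\Xi_{l_1}\Xi_{l_1}^*\in\fa ,
\]
of degree $L=n(\deg v_0+l_1)$, and put $j=(L-l_1)/n$. By Lemma \ref{Lem:order},
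$v$ is positive and takes non-negative values on $\SU(n)$. Moreover $v(g)>0$,
$I(v_0v_0^*)>0$ and $I(\Xi_{l_1}^*)=1$. Part (3) of that lemma gives
$v\succeq c_1D^j\Xi_{l_1}$ for some $c_1>0$.

Choose $f\in A_{l_1,\R}$ with $\Xi_L-D^jf\in\fa$. As $\fa$ is stable under
transposition, we may take $f$ symmetric. Then $D^jf\preceq c_2v$ for some
$c_2>0$. For $\tau>0$, the form $u_\tau=v+\tau(\Xi_L-D^jf)$ lies in $\fa$ and
satisfies
\[
u_\tau\succeq(1-\tau c_2)v+\tau\,\Xi_L .
\]
Put $u=u_\tau/u_\tau(g)$ and $v'=(1-\tau c_2)v/u_\tau(g)$. For small $\tau$ one
has $u\succeq v'\succeq0$ and $v'(g)>\theta_1$. The function $v'$ is non-negative
on $\SU(n)$, and it exceeds $\theta_1$ on a neighbourhood of $y=1$, of measure
$c_3>0$ say. Hence $I(u^m)\geqslant I(v'^m)\geqslant c_3\theta_1^m$.
\end{proof}

\subsection{The main construction}

\begin{theo}\label{Thm:phi}
There is $\eta>0$ with the following property. For infinitely many $d$, there
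exists $b\in A_d$ such that all the Fourier coefficients of $\varphi=b+b^\tp$ are
positive definite and $\varphi(g)\leqslant e^{-2\eta d}$.
\end{theo}

\begin{proof}
Let $u$, $L$ and $c$ be given by Proposition \ref{Pro:u} for
$\theta_1=\theta^{1/3}$. Fix a multiple $K>q$ of $n$ such that
$e^{-\delta(K-q)}\leqslant c$. For $m\geqslant1$ we set
\[
k=mK,\qquad d=m(L+K),\qquad\psi=\theta^{m/3}u^m\,\Xi_k\in\fa^m .
\]
Lemma \ref{Lem:order} provides two lower bounds for $\psi$:
\begin{equation}\label{Equ:margins}
\psi\succeq c\,\theta^{2m/3}D^{mL/n}\,\Xi_k,\qquad
\psi\succeq c^m\theta^{m/3}\,\Xi_d .
\end{equation}
Write $\psi=b+\sum_jD^jr_j$ as in Proposition \ref{Pro:round}, and put
$\varphi=b+b^\tp$. Then
\[
2\psi-\varphi=\sum_jR_j,\qquad R_j:=D^j(r_j+r_j^\tp),
\]
and Lemma \ref{Lem:order}(2) gives
\[
\pm R_j\preceq Q_m\,\theta^me^{-\delta(d-nj-mq)}D^j\,\Xi_{d-nj},\qquad
Q_m:=2C(m+1)^\nu P(d).
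\]
The factor $Q_m$ grows polynomially with $m$. We distinguish two cases.

If $d-nj\leqslant k$, then $D^j\Xi_{d-nj}\preceq D^{mL/n}\Xi_k$, and the
exponential factor is at most $1$. The first bound in \eqref{Equ:margins} yields
$\pm R_j\preceq c^{-1}Q_m\theta^{m/3}\psi$.

If $d-nj>k$, the exponential factor is at most
$e^{-\delta(K-q)m}\leqslant c^m$, and $D^j\Xi_{d-nj}\preceq\Xi_d$. The second
bound in \eqref{Equ:margins} yields $\pm R_j\preceq Q_m\theta^{2m/3}\psi$.

There are at most $d$ indices $j$. For large $m$ we thus have
$\pm(2\psi-\varphi)\preceq\psi$, that is,
\[
\psi\preceq\varphi\preceq3\psi .
\]
By \eqref{Equ:margins}, the Fourier coefficients of $\varphi$ are positive
definite. Finally $\varphi(g)\leqslant3\theta^{m/3}P(k)$, so any
$\eta<|\log\theta|/(6(L+K))$ is suitable.
\end{proof}

\section{Twisted forms of tensor powers}\label{Sec:A}

In this section we prove Theorem A. Let $\varphi\in A_d$ be as in Theorem
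\ref{Thm:phi}, and put $V=(\Z^n)^{\otimes d}$. For a vector $t$ in
$W_{d,m}\otimes R$, where $R$ is a commutative ring, we write
$q_t(x)=\langle x^{\otimes d}t,t\rangle$. We show that $\varphi$ is of this shape
over each $\Z_p$ and over $\Q$, and then we glue.

\subsection{Local representations}
Let $(e_I)$ be the standard basis of $V$. Every monomial of degree $d$ is of the
form $x_{IJ}=\langle x^{\otimes d}e_J,e_I\rangle$, and
\[
x_{IJ}+x_{IJ}^\tp=q_{e_I+e_J}-q_{e_I}-q_{e_J}.
\]
As $\varphi=b+b^\tp$, it is a finite sum of forms $\pm q_t$ with $t\in V$. In
$\Z_p$ the element $-1$ is a sum of four squares. Consequently, for every large
$m$ and every prime $p$, there is $t_p\in W_{d,m}\otimes\Z_p$ with
$q_{t_p}=\varphi$.

\subsection{A rational representation}
Over $\Q$ there is an orthogonal decomposition
$V_\Q=\bigoplus_\lambda S_\lambda\otimes U_\lambda$. It is indexed by the
partitions of $d$ with at most $n$ parts, and each $U_\lambda$ is a non-zero
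positive definite quadratic space. Using the scalar product of $S_\lambda$, we
identify a vector $t\in W_{d,m}\otimes\Q$ with a family of linear maps
$t_\lambda:S_\lambda\to U_\lambda^{\oplus m}$. Then
\begin{equation}\label{Equ:qt}
q_t(x)=\sum_\lambda\tr\big(\rho_\lambda(x)\,t_\lambda^*t_\lambda\big),
\end{equation}
and the same formula holds over $\Q_p$.

Write $\varphi(x)=\sum_\lambda\tr(\rho_\lambda(x)C_\lambda)$. The endomorphisms
$C_\lambda$ are rational. They are positive definite, since
\[
C_\lambda=\rho_\lambda(g^{-1/2})B_\lambda(\varphi)\rho_\lambda(g^{-1/2}).
\]
By \eqref{Equ:qt}, the equation $q_t=\varphi$ means that each $t_\lambda$ is an
isometric embedding of the quadratic space
$(S_\lambda,\langle C_\lambda\cdot,\cdot\rangle)$ into $U_\lambda^{\oplus m}$.
The space $U_\lambda^{\oplus4}$ represents every positive rational number, by the
four squares theorem. Diagonalizing the source, we see that such embeddings exist
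as soon as $m\geqslant4d_\lambda$ for all $\lambda$. We fix a large $m$, write
$W=W_{d,m}$, and choose $t\in W_\Q$ with $q_t=\varphi$.

\subsection{Gluing}
For each $p$, the maps $t_{p,\lambda}$ and $t_\lambda$ are isometric embeddings of
one and the same non-degenerate quadratic space over $\Q_p$. By Witt's theorem
they differ by an isometry of $U_\lambda^{\oplus m}\otimes\Q_p$. We thus obtain an
isometry $k_p$ of $W\otimes\Q_p$ which commutes with $\GL_n$ and satisfies
$t\in k_p(W\otimes\Z_p)$. For almost all $p$ the vector $t$ lies in
$W\otimes\Z_p$, and we take $k_p=1$. Define
\[
M=\{a\in W_\Q\;:\;a\in k_p(W\otimes\Z_p)\ \text{for all }p\}.
\]
This is a lattice, and $M\otimes\Z_p=k_p(W\otimes\Z_p)$ for all $p$. The entries
of $x^{\otimes d}$ in a basis of $M$ have integer coefficients, because this is so
at every prime. Hence $M$ is a Euclidean representation and a twisted form of
$W$. In particular it is unimodular, and $\mua(M(\olE))=0$.

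The vector $t$ belongs to $M$ and is non-zero. The square of its norm in
$M(\olE)$ is $q_t(g)=\varphi(g)\leqslant e^{-2\eta d}$. A lattice of rank one and
covolume one is of Kronecker type, so the assumption $n\geqslant2$ was no
restriction. Theorem A is proved.\qed

\begin{rema}
By Schur--Weyl duality, each $k_p$ is induced by an isometric automorphism of the
module $\Q_p[\mathfrak S_d]^m$. Gluing these in the same way gives a unimodular
lattice $\Pi$, locally free over $\Z[\mathfrak S_d]$, such that
\[
M(\olE)=\olE^{\otimes d}\otimes_{\Z[\mathfrak S_d]}\Pi .
\]
Both factors are semistable, the first one by Theorem \ref{Thm:CY}. That theorem
therefore does not extend to tensor products over the ring of a finite group.
\end{rema}

\begin{rema}
The degree $d$ is a multiple of $n$, and the coefficient of $\varphi$ at the
partition $(d/n,\dots,d/n)$ is non-zero. So $t$ has a non-zero
$\mathrm{SL}_n$-invariant component, and it is semistable in the sense of
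geometric invariant theory. Its height in $M(\olE)$ is nevertheless at most
$-\eta d$. Thus the error term in the lower bounds of \cite{Bu,Bo,Zh3,Ga,Ma}
cannot be suppressed, even for twisted forms of tensor powers.
\end{rema}

\section{Tensorial semistability}\label{Sec:B}

We now prove Theorem B. Here $\olE=(\Z^n,g)$ is any lattice with $\det g=1$.

\subsection{Equivalence of (1) and (2)}
Assume (2), and let $M$ be unimodular. The representations $\Lambda^rM$ are
integral, so all sublattices of $M(\olE)$ have covolume at least $1$. This is (1).

For the converse it suffices to embed an integral representation $M$
isometrically into a unimodular one. We use Zarhin's trick \cite{Za}. The dual
lattice $M^\vee\supset M$ is also a Euclidean representation. Let $N$ be the
exponent of $M^\vee/M$. By the four squares theorem and quaternion multiplication
there is $\omega\in\Mat_4(\Z)$ with $\omega^\tp\omega=(N-1)\cdot1$. Consider
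\[
M'=\{(a,b)\in(M^\vee)^4\oplus(M^\vee)^4\;:\;b-\omega a\in M^4\}.
\]
This lattice is a representation. It is generated by $M^8$ and the vectors
$(a,\omega a)$. It is integral, since
$\langle(a,\omega a),(a',\omega a')\rangle=N\langle a,a'\rangle\in\Z$. It
contains $M^8$ with index $[M^\vee:M]^4$, so it is unimodular.

\subsection{Condition (2) implies (3)}
Taking $M=\Lambda^r\Z^n$, we see that $\olE$ is semistable. Suppose that a stable
factor $\olE_1$ is not of Kronecker type. In a suitable basis, $\olE_1$ is the
quotient of the span of $e_1,\dots,e_b$ by the span of $e_1,\dots,e_a$, and both
spans have covolume one. Let $\iota:\Z^{b-a}\to\Lambda^{a+1}\Z^n$ send $e_i$, for
$a<i\leqslant b$, to $e_1\wedge\dots\wedge e_a\wedge e_i$. The matrix
$c(x)=\iota^\tp(\Lambda^{a+1}x)\,\iota$ has integral forms as entries, and $c(g)$
is the Gram matrix of $\olE_1$.

Section \ref{Sec:A}, applied to $\olE_1$, gives a rational vector $t_1$ such that
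$q_{t_1}$ is an integral form and $0<q_{t_1}(c(g))<1$. Let $t$ be the image of
$t_1$ under $\iota^{\otimes d}$ in the rational representation
$\big((\Lambda^{a+1}\Q^n)^{\otimes d}\big)^{\oplus m}$, whose action we denote by
$\rho$. Then
\[
\varphi(x):=\langle\rho(x)t,t\rangle=q_{t_1}(c(x))
\]
is an integral form.

Let $M$ be the $\Z$-module spanned by the coefficients of the vector-valued
polynomial $\rho(x)t$. It contains $t$. The identity
$\rho(x')\rho(x)t=\rho(x'x)t$ shows that $M$ is a Euclidean representation. The
identity $\langle\rho(x)t,\rho(x')t\rangle=\varphi(x'^\tp x)$ shows that it is
integral. As $0<\varphi(g)<1$, condition (2) fails.

\subsection{Condition (3) implies (2)}
In a basis adapted to the flag of stable factors, write $g=u^\tp g_0u$. Here $u$
is block upper triangular and unipotent, and $g_0$ is block diagonal, its blocks
being the Gram matrices of the factors. Let $M$ be an integral representation and
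let $0\neq t\in M$.

Choose a one-parameter subgroup $\lambda$, scalar on each block, such that
$\lambda(s)u\lambda(s)^{-1}\to1$ as $s\to0$. It defines an orthogonal grading of
the $\Z$-module $M$. The operator $\rho(g_0^{1/2})$ preserves this grading, while
$\rho(u)-1$ raises weights. If $t_0\in M$ is the non-zero component of $t$ of
lowest weight, it follows that
\[
\langle\rho(g)t,t\rangle=\|\rho(g_0^{1/2})\rho(u)t\|^2\geqslant
\|\rho(g_0^{1/2})t_0\|^2=\varphi(g_0),
\]
where $\varphi(x)=\langle\rho(x)t_0,t_0\rangle$ is an integral form.

The number $\varphi(g_0)$ is a positive algebraic integer. By (3), every conjugate
of $g_0$ has the shape $g_0^{1/2}kg_0^{1/2}$, where $k$ has norm at most $1$ and
determinant $1$, and so is unitary. The Cauchy--Schwarz inequality shows that all
conjugates of $\varphi(g_0)$ have modulus at most $\varphi(g_0)$. Their product
is a non-zero integer, so $\varphi(g_0)\geqslant1$. This proves (2).

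\subsection{Rational lattices}
Suppose that $g$ is a real multiple of a rational matrix. The Gram matrix of a
stable factor of rank $r$ can then be written $\alpha B$, where $B$ is a primitive
integer matrix, $\alpha>0$ and $\alpha^r\det B=1$. If its entries are algebraic
integers, then so is $\alpha$. Hence $\det B=1$ and $\alpha=1$, and the factor is
unimodular.

Conversely, a successive extension of unimodular lattices is semistable of
covolume one. A saturated sublattice of covolume one in a unimodular lattice is a
unimodular orthogonal summand. So the given flag can be refined into one whose
subquotients are stable and unimodular, and (3) holds. The proof of Theorem B is
complete.\qed

\section{Line subbundles of an $\varepsilon$-tensor power}\label{Sec:C}

The example behind Theorem C is the Barnes--Wall lattice over $\Z[i]$. Its tensor
powers contain the vectors known as graph states; see \cite{NRS} for the relation
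between these lattices and Clifford groups. It is known that a random graph state
is far from all split tensors \cite{GHH}. We include a proof of the estimate that
we need. The expression of moments through self-dual codes is taken from
\cite{NRS,GNW}.

\subsection{The bundle}
Let $(e_0,e_1)$ be the standard basis of $\Q(i)^2$. Let $E$ be the $\Z[i]$-module
with basis
\[
f_0=e_0+e_1,\qquad f_1=(1+i)e_1 .
\]
At both embeddings we give it $2^{-1/4}$ times the standard hermitian norm, so
that $\ndeg\olE=0$. The exchange of $e_0$ and $e_1$ and the sign change
$e_1\mapsto-e_1$ are automorphisms of $\olE$. They generate an absolutely
irreducible group, so $\olE$ is semistable \cite[\S1.8]{BC}.

The line spanned by $f_0$ has degree $-\frac14\log2$. Since $\olE^\vee$ is the
tensor product of $\olE$ with a line bundle of degree zero, it contains a line of
the same degree. Its quotients of rank one have non-negative degree. Hence
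$\varsigma(\olE^\vee)\geqslant-\frac14\log2$, and \eqref{Equ:BC} gives
\begin{equation}\label{Equ:upper}
\degone(\olE^{\otimes_\varepsilon N})\leqslant-(N-2)\,\varsigma(\olE^\vee)
\leqslant\frac N4\log2 .
\end{equation}

For a polynomial function $Q$ of degree at most $2$ on $\F_2^N$, put
\[
s_Q=\sum_{\xi\in\F_2^N}(-1)^{Q(\xi)}e_{\xi_1}\otimes\dots\otimes e_{\xi_N}.
\]
This vector lies in $E^{\otimes N}$. Indeed $s_0=f_0^{\otimes N}$. Adding to $Q$
a constant or a linear monomial amounts to applying an automorphism of
$E^{\otimes N}$. Adding a quadratic monomial amounts to applying, on two of the
factors, the operator $\kappa$ which changes the sign of $e_1\otimes e_1$. This
operator preserves $E\otimes E$. For
$\kappa(f_0\otimes f_0)=f_0\otimes f_0+if_1\otimes f_1$, and on the other three
basis vectors $\kappa$ acts as the sign change on one of the factors.

The $\varepsilon$-norm of $s_Q$ at each embedding is $2^{-N/4}\sup|X_Q|$, where
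\[
X_Q(a_1,\dots,a_N)=\sum_\xi(-1)^{Q(\xi)}\prod_{j=1}^Na_j(\xi_j)
\]
and the $a_j=(a_j(0),a_j(1))$ run over the unit sphere of $\C^2$.

\subsection{The moment estimate}

\begin{lemm}\label{Lem:moment}
For every $k\geqslant1$ there exists $Q$ with
$\sup|X_Q|^{2k}\leqslant(k+1)^N2^{k^2}$.
\end{lemm}

\begin{proof}
Fix the $a_j$, expand $|X_Q|^{2k}$, and average over $Q$. The terms are indexed by
the $2k\times N$ matrices over $\F_2$. Only those whose columns are pairwise
orthogonal and isotropic contribute. The columns then lie in a self-dual subspace
$\Gamma\subset\F_2^{2k}$, and the number of such subspaces is
$\prod_{i=1}^{k-1}(2^i+1)\leqslant2^{k^2}$. The average is therefore at most
\[
\sum_\Gamma\prod_{j=1}^N\Big(\sum_{c\in\Gamma}\prod_{i=1}^{2k}|a_j(c_i)|\Big).
\]
Choose $k$ coordinates onto which $\Gamma$ projects bijectively. Since
$\Gamma=\Gamma^\perp$, it also projects bijectively onto the other $k$
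coordinates. By the Cauchy--Schwarz inequality, each inner sum is at most
$(|a_j(0)|^2+|a_j(1)|^2)^k=1$.

Integrating over the $a_j$, we find $Q$ for which the mean of $|X_Q|^{2k}$ on the
product of the spheres is at most $2^{k^2}$. The polynomial $X_Q^k$ is homogeneous
of degree $k$ in each $a_j$. Such polynomials form a space of dimension
$(k+1)^N$, stable under the transitive action of $\mathrm U(2)^N$. So the
supremum of $|X_Q^k|^2$ is at most $(k+1)^N$ times its mean.
\end{proof}

Take $k=\lceil\sqrt{N\log N}\,\rceil$. The lemma gives
$\log\sup|X_Q|=O(\sqrt{N\log N})$ for some $Q$. The line spanned by $s_Q$ in
$\olE^{\otimes_\varepsilon N}$ then has degree at least
$\frac N4\log2-O(\sqrt{N\log N})$. Comparing with \eqref{Equ:upper} and letting
$N$ tend to infinity, we obtain $-\varsigma(\olE^\vee)=\frac14\log2$. This proves
Theorem C.\qed

\end{document}
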